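\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1. #2}}

\title{Semi-divisorial log terminal blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Semi-log canonical pair, semi-divisorial log terminal pair, crepant model}
\subjclass[2020]{14E30, 14B05, 14E15}

\begin{document}

\begin{abstract}
An slc pair whose irreducible components are normal in codimension one has a projective crepant sdlt model on which every exceptional divisor has coefficient one. This answers a question of Koll\'ar. The model is an isomorphism over the sdlt locus. If pinch points are allowed, a model with exceptional coefficients one exists for every slc pair. We also construct crepant sdlt models which are semi-terminal and have $\QQ$-factorial components.
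\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec1}

All schemes in this paper are separated and of finite type over $\mathbb{C}$. They need not be quasi-projective, and boundaries are $\RR$-divisors. Our subject is the non-normal analogue of the dlt blow-up of an lc pair.

\begin{defn}\label{defn--sdlt}
An slc pair is \emph{semi-divisorial log terminal} (\emph{sdlt}) if it has simple normal crossings at the generic point of every lc center \cite[Definition 5.19]{kollar-mmp}.

A projective birational morphism $f\colon Y\to X$ of demi-normal schemes is a \emph{modification} if it is an isomorphism over an open set $X^{\circ}$ such that $X\setminus X^{\circ}$ has codimension at least two and $f^{-1}(X^{\circ})$ contains every codimension one singular point of $Y$. We call $f\colon (Y,\Gamma)\to (X,\Delta)$ \emph{crepant} if $K_{Y}+\Gamma=f^{*}(K_{X}+\Delta)$.
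\end{defn}

Koll\'ar \cite[Question 5.22.1]{kollar-mmp} asked for a crepant sdlt modification whose exceptional divisors all have coefficient one; see also the introduction of \cite{has}. We answer the question affirmatively.

\begin{thm}[Sdlt blow-up]\label{thm--main}
Let $(X,\Delta)$ be an slc pair whose irreducible components are normal in codimension one, and let $\Sigma\subset X$ be the complement of the largest open set on which it is sdlt. Then there is a crepant modification $f\colon (Y,\Gamma)\to (X,\Delta)$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(Y,\Gamma)$ is sdlt,
\item $\Gamma=f_{*}^{-1}\Delta+E$, where $E$ is the sum of all $f$-exceptional prime divisors,
\item $f$ is an isomorphism over $X\setminus\Sigma$, and
\item $f^{-1}(\Sigma)=\Supp E$, and this set is the support of an effective Cartier divisor $G_{Y}$ such that $-G_{Y}$ is $f$-ample.
\end{enumerate}
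\end{thm}

The hypothesis on the components is necessary for (i), since a modification does not change the codimension one singular points. It can be dropped once pinch points are admitted as local models at lc centers. We call the resulting pairs \emph{weakly sdlt} (Definition \ref{defn--weak}). Their normalizations are dlt, and they are sdlt exactly when their components are normal in codimension one.

\begin{thm}[Arbitrary slc pairs]\label{thm--general}
Theorem \ref{thm--main} holds for every slc pair if ``sdlt'' is replaced by ``weakly sdlt'', both in \textup{(i)} and in the definition of $\Sigma$.
\end{thm}

If exceptional divisors with smaller coefficients are permitted, the singularities of $Y$ itself can be improved.

\begin{thm}[Crepant sdlt model with $\QQ$-factorial components]\label{thm--qfac}
Let $(X,\Delta)$ be an slc pair whose irreducible components are normal in codimension one. Then there is a crepant modification $(Y,\Gamma)\to (X,\Delta)$ such that
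\begin{enumerate}[label=\textup{(\roman*)}]
\item $(Y,\Gamma)$ is sdlt,
\item $K_{Y}$ is $\QQ$-Cartier and $(Y,0)$ is semi-terminal, and
\item every irreducible component of $Y$ is $\QQ$-factorial.
\end{enumerate}
\end{thm}

\begin{rem}
Theorems \ref{thm--main} and \ref{thm--qfac} cannot be merged. When all exceptional coefficients are one, we can require neither that $K_{Y}$ be $\QQ$-Cartier nor that the components of $Y$ be $\QQ$-factorial. Moreover, pinch points at lc centers cannot be avoided in Theorem \ref{thm--general}. See Section \ref{sec6}.
\end{rem}

The closest earlier result is due to Hashizume \cite[Theorem 1.2]{has}. For quasi-projective $X$ and rational $\Delta$, he constructed a crepant modification with properties (i) and (ii) of Theorem \ref{thm--qfac}, and he noted that this does not settle Koll\'ar's question. His proof builds on the semi-terminal modifications of Fujita \cite{fujita} and the MMP steps of Ambro and Koll\'ar \cite{ak}. Landi \cite{landi} recently gave another proof and extended the theorem to complex analytic spaces. These constructions retain the exceptional divisors of a resolution whose discrepancies lie in $(-1,0]$. The trouble with contracting them is that an MMP step may then change the two branches of the conductor in different ways, after which they cannot be glued.

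We do not glue any intermediate model. We start from a resolution carrying an anti-ample exceptional divisor $G$, and we contract all unwanted divisors of its normalization at once, keeping $-G$ ample. The whole exceptional locus of the resulting dlt model then lies in the reduced boundary. Hence every exceptional divisor on the conductor is an lc center, and so it is already visible on the resolution. This forces the gluing involution to be regular.

Several ingredients come from elsewhere. For normal varieties, resolutions and dlt modifications with ample exceptional divisors are due to Koll\'ar and Witaszek \cite{kw}, Koll\'ar \cite{kollar-rel} and Villalobos-Paz \cite[Theorem 4.1]{vp}. The use of $\QQ$-linearly independent coefficients is taken from \cite{kollar-rel}. Odaka and Xu \cite{ox} lifted the involution by the uniqueness of an ample model when they constructed slc modifications; see also \cite{fh}. Our resolution rests on the theorem of Bierstone and Vera Pacheco \cite{bvp}, and its treatment of pinch points is modeled on \cite{kollar-semi}.

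Section \ref{sec2} fixes the terminology. Section \ref{sec3} contains the contraction and gluing lemmas, and Section \ref{sec4} constructs the resolution. The three theorems are proved in Section \ref{sec5}, and the examples are given in Section \ref{sec6}.

\section{Definitions}\label{sec2}

We follow \cite{kollar-mmp} for demi-normal schemes and slc pairs. Normal schemes may be disconnected. A morphism is \emph{projective} if it is proper and has a relatively ample line bundle. Divisors on a demi-normal scheme, including Cartier divisors, contain no codimension one singular point in their supports. An \emph{lc center} of an slc pair is the image of a prime divisor over its normalization with discrepancy $-1$. A \emph{stratum} of a reduced divisor is an irreducible component of an intersection of one or more of its components. Ampleness, nefness and numerical equivalence are taken over $X$ unless another base is named.

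Let $X$ be demi-normal. We write $\bar X$ for its normalization, and $\bar B$ for the divisor on $\bar X$ corresponding to a divisor $B$ on $X$. Let $D_{\bar X}\subset\bar X$ be the conductor. Its normalization $D^{\nu}_{\bar X}$ carries the gluing involution $\tau$. We have
\begin{equation}\label{eq--functions}
\OO_{X}=\{g\in\OO_{\bar X}\mid \text{the pullback of $g$ to $D_{\bar X}^{\nu}$ is $\tau$-invariant}\},
\end{equation}
because this holds in codimension one and $X$ is $S_{2}$.

\begin{defn}[Model, symmetric divisor]
A \emph{model} is a normal scheme $V$ with a projective birational morphism to $\bar X$. We denote by $D_{V}$ the birational transform of $D_{\bar X}$. Then $\tau$ is a birational involution over $X$ of the normalization $D_{V}^{\nu}$. When it is regular, an $\RR$-Cartier divisor on $V$ is called \emph{symmetric} if its support contains no stratum of $D_{V}$ and its pullback to $D_{V}^{\nu}$ is $\tau$-invariant.

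If $(X,\Delta)$ is slc, we define $\Delta_{V}$ by requiring $K_{V}+\Delta_{V}$ to be the pullback of $K_{X}+\Delta$. Thus the components of $D_{V}$ have coefficient one in $\Delta_{V}$.
\end{defn}

\begin{defn}[Semi-log smooth pair]\label{defn--sls}
A pair $(X,B)$ has \emph{simple normal crossings} (is \emph{snc}) if, Zariski locally, $X=(x_{1}\cdots x_{p}=0)$ and $B=\sum b_{i}(y_{i}=0)|_{X}$ in a smooth variety with local coordinates $x_{1},\dots,x_{p},y_{1},\dots,y_{r}$.

Let $B$ be an $\RR$-divisor on a demi-normal scheme $X$. We say that $(X,B)$ is \emph{semi-log smooth} at a point if one of the following holds after $X$ is replaced by a Zariski neighborhood of that point.
\begin{itemize}
\item[(S)] $(X,\Supp B)$ is snc.
\item[(P)] The schemes $\bar X$, $D=D_{\bar X}$ and $C=D/\tau$ are smooth, and $D+\Supp\bar B$ is an snc divisor. The set $D\cap\Supp\bar B$ is $\tau$-stable, and the union of its image with the branch locus of $D\to C$ is an snc divisor on $C$.
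\end{itemize}
\end{defn}

The semi-log smooth locus is open and contains all points of codimension at most one.

\begin{rem}\label{rem--local}
In case (P), formula \eqref{eq--functions} shows that the singular locus of $X$ is $C$, and that $X$ is analytically one of
\[
(x_{1}=0),\qquad (x_{1}x_{2}=0),\qquad (x_{1}^{2}=x_{2}^{2}y_{1}),
\]
with $\Supp B$ a union of some of the sets $(y_{i}=0)$. So in both cases (S) and (P), the divisor $K_{X}$ is Cartier, and any two distinct points in a fiber of $\bar X\to X$ are the images of two points of $D_{\bar X}^{\nu}$ exchanged by $\tau$.

For any demi-normal $X$, let $N_{X}$ be the closure of the set of codimension one singular points lying on only one irreducible component. Let $S_{X}$ be the closure of the set of the other codimension one singular points. The components of $X$ are normal in codimension one if and only if $N_{X}=\emptyset$. A point of type (S) is not in $N_{X}$, and a point of type (P) is not in $N_{X}\cap S_{X}$. Near a singular point of type (P) outside $N_{X}$, the scheme $X$ consists of two smooth varieties glued along a smooth divisor, with matching snc divisors on them. Such a point is also of type (S).

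Finally, if $(X,\Supp B)$ is snc and $B$ is $\RR$-Cartier, then the coefficients of $B$ match along the conductor, so $(X,B)$ is snc.
\end{rem}

\begin{defn}[Weakly sdlt pair]\label{defn--weak}
An slc pair is \emph{weakly sdlt} if it is semi-log smooth at the generic point of every lc center. By Remark \ref{rem--local}, $(X,\Delta)$ is sdlt if and only if it is weakly sdlt and $N_{X}=\emptyset$.
\end{defn}

\begin{defn}[Semi-terminal pair, {\cite[Definition 2.3]{fujita}}]
An slc pair $(Y,0)$ is \emph{semi-terminal} if $a(P,Y,0)\geq0$ for every exceptional prime divisor $P$ over $\bar Y$, with equality only when the center of $P$ on $\bar Y$ has codimension two and lies in $D_{\bar Y}$.
\end{defn}

We use the negativity lemma \cite[Lemma 3.39]{km} and the following two standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Let $(V,\Theta)$ be dlt. Every stratum of $\lfloor\Theta\rfloor$ is a normal lc center. Every union of components of $\lfloor\Theta\rfloor$ is demi-normal, hence seminormal. See \cite[4.16 and 2.88]{kollar-mmp}; real coefficients reduce to rational ones by perturbing $\Theta-\lfloor\Theta\rfloor$.
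\item\label{F2} Let $D$ be normal and projective over $X$. A birational self-map of $D$ over $X$ which is an isomorphism in codimension one and preserves an ample $\QQ$-Cartier divisor is an automorphism. Indeed, it acts on the relative section algebra of that divisor.
\end{enumerate}

\section{Contraction and gluing}\label{sec3}

In this section $(X,\Delta)$ is an slc pair. The first lemma is the only place where we use the minimal model theory.

\begin{lem}\label{lem--contract}
Let $T$ be a smooth model and $H$ an ample $\RR$-divisor on $T$. Let $F\geq0$ be an $\RR$-divisor on $T$, exceptional over $\bar X$, such that $\Supp\Delta_{T}\cup\Supp F$ is snc and the coefficients of $\Delta_{T}+F$ lie in $[0,1]$. Put $T^{\circ}=T\setminus\Supp F$. Then there is a model $V$ such that the induced map $\psi\colon T\dashrightarrow V$ has the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
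\item $\psi$ is an open immersion on $T^{\circ}$, and $V\setminus T^{\circ}$ has codimension at least two.
\item $\psi_{*}H'$ is $\RR$-Cartier and ample for every $\RR$-divisor $H'\equiv H$.
\item $(V,\Delta_{V})$ is dlt, and each of its lc centers meets $T^{\circ}$.
\end{enumerate}
\end{lem}

\begin{proof}
Cover $X$ by finitely many affine open sets $X_{\alpha}$. Since $T\to\bar X$ is birational, there is a regular function $g_{\alpha}$ on $\bar X_{\alpha}$, nonzero on every component, such that $H_{\alpha}=\operatorname{div}_{T}(g_{\alpha})-H$ is effective over $X_{\alpha}$. Fix $\epsilon>0$ so small that, over each $X_{\alpha}$, every component of $F$ has negative coefficient in $\epsilon H_{\alpha}-F$.

We first work over $X_{\alpha}$. As $H$ is ample, $\Delta_{T}+F+\epsilon H$ is $\RR$-linearly equivalent to a boundary $\Theta$ with $(T,\Theta)$ klt. The divisor $K_{T}+\Theta\sim_{\RR,X}F+\epsilon H$ is relatively big, so it has a log canonical model by \cite[Theorem 1.2]{bchm}. This is a birational contraction $\psi\colon T\dashrightarrow V$ such that $A=\psi_{*}(F+\epsilon H)$ is $\RR$-Cartier and ample, and
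\[
p^{*}(F+\epsilon H)=q^{*}A+M
\]
on a common resolution $p\colon\tilde T\to T$, $q\colon \tilde T\to V$, where $M\geq0$ is $q$-exceptional.

Let $V'$, $q'$, $A'$, $M'$ be obtained in the same way from $H'\equiv H$, with the same $\epsilon$ and $\tilde T$. Then $M'-M\equiv q^{*}A-q'^{*}A'$. The negativity lemma, applied to $q$ and to $q'$, gives $M=M'$. Hence $q$ and $q'$ contract the same curves, and $V=V'$. In particular the local models patch to a scheme $V$ over $\bar X$. It is projective over $\bar X$, because $A$ can be approximated by $\QQ$-Cartier $\QQ$-divisors with the same support.

Over $X_{\alpha}$ we have $\psi_{*}(\epsilon H_{\alpha}-F)\sim_{\RR}-A$, and the pushforward of the left side to $\bar X_{\alpha}$ is effective. So $\psi_{*}(\epsilon H_{\alpha}-F)\geq0$ by the negativity lemma. By the choice of $\epsilon$, the map $\psi$ contracts every component of $F$. Thus $A=\epsilon\psi_{*}H$ and $A'=\epsilon\psi_{*}H'$, which proves (2).

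Put $J=q^{*}A-\epsilon p^{*}H=p^{*}F-M$. It is $q$-exceptional and $-J$ is $q$-nef, so $0\leq J\leq p^{*}F$. A curve which $p$ contracts to a point of $T^{\circ}$ is disjoint from $\Supp J$, so it has degree zero on $q^{*}A$ and is contracted by $q$. Hence $\psi$ is a morphism on $T^{\circ}$. Suppose that it contracts a curve in $T^{\circ}$, and let $C\subset\tilde T$ be a complete curve dominating its closure. Then
\[
0=q^{*}A\cdot C=\epsilon p^{*}H\cdot C+J\cdot C>0,
\]
which is absurd. By Zariski's main theorem, $\psi|_{T^{\circ}}$ is an open immersion. Its image meets every prime divisor of $V$, because $\psi$ is a birational contraction and contracts $F$. This proves (1).

The divisor $\Delta_{V}=\psi_{*}(\Delta_{T}+F)$ is effective. The center on $T$ of a divisor with discrepancy $-1$ is a stratum of the coefficient one part of $\Delta_{T}$. That part has no component in common with $F$, so by the snc condition none of its strata lies in $\Supp F$. This proves (3).
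\end{proof}

We recall the pushouts of Ferrand \cite[Th\'eor\`eme 5.4 and Proposition 5.6]{ferrand}. Let $V_{1}$ and $V_{2}$ be reduced and projective over $X$, let $B\subset V_{1}$ be a reduced closed subscheme, and let $B\to V_{2}$ be a finite morphism over $X$. Then the pushout $Y=V_{1}\amalg_{B}V_{2}$ of ringed spaces is a scheme, with
\[
\OO_{Y}=\OO_{V_{1}}\times_{\OO_{B}}\OO_{V_{2}}.
\]
The morphism $V_{1}\amalg V_{2}\to Y$ is finite and surjective, so $Y$ is proper over $X$. Moreover $V_{2}$ is closed in $Y$, with complement $V_{1}\setminus B$.

Cartier divisors on $V_{1}$ and $V_{2}$ whose pullbacks to $B$ are defined and equal glue to a Cartier divisor on $Y$. Indeed, over the local ring of a point of $Y$ their equations differ on $B$ by a unit, and this unit lifts to the semi-local ring of $V_{1}$. If both divisors are ample, then so is the glued one.

\begin{lem}\label{lem--pinch}
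Let $V$ be demi-normal and projective over $X$. Let $D$ be a normal divisor contained in the normal locus of $V$, and let $\tau$ be an involution of $D$ over $X$ which is not the identity on any component. Then $Y=V\amalg_{D}(D/\tau)$ is demi-normal. If $L$ is a Cartier divisor on $V$ such that $L|_{D}$ is defined and $\tau$-invariant, then $2L$ descends to a Cartier divisor on $Y$.
\end{lem}

\begin{proof}
The scheme $Y$ has nodes at the generic points of $D/\tau$. The quotient $\OO_{V}/\OO_{Y}$ is the anti-invariant part of $\OO_{D}$, which is a torsion free sheaf on $D/\tau$. Since $V$ is $S_{2}$, the depth lemma shows that $Y$ is $S_{2}$. The divisor $2L|_{D}=L|_{D}+\tau^{*}(L|_{D})$ is the pullback of the norm of $L|_{D}$, so $2L$ descends.
\end{proof}

The next lemma is an elementary case of Koll\'ar's gluing theory \cite[Chapter 5]{kollar-mmp}. We include a proof because we also need the descent of divisors.

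\begin{lem}\label{lem--glue}
Let $W\to X$ be a modification with $(W,0)$ semi-log smooth. Let $U\subset W$ be an open set such that the image of $W\setminus U$ in $X$ has codimension at least two. Let $V$ be a model such that $\bar W\dashrightarrow V$ is an open immersion on $\bar U$. Assume that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(V,\Delta_{V})$ is dlt and each of its lc centers meets $\bar U$, and
\item $\tau$ is regular on $D_{V}^{\nu}$, and $V$ has an ample symmetric Cartier divisor.
\end{enumerate}
Then $V$ is the normalization of a modification $Y\to X$ which contains $U$ as an open subset. Every symmetric $\QQ$-Cartier divisor on $V$ descends to a $\QQ$-Cartier divisor on $Y$.
\end{lem}

\begin{proof}
Let $V_{1},\dots,V_{n}$ be the components of $V$. Let $D_{ij}$ be the union of those components of $D_{V}$ in $V_{i}$ which $\tau$ sends into $V_{j}$. By (a) and \ref{F1}, every stratum of $D_{V}$ is normal and is the closure of its intersection with $\bar U$. The following statements hold on $\bar U$ by Definition \ref{defn--sls}, and therefore they hold on $V$.
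\begin{itemize}
\item[---] The components of $D_{ij}$ are disjoint. So $D_{ij}$ is normal, and $\tau$ gives isomorphisms $\tau_{ij}\colon D_{ij}\to D_{ji}$.
\item[---] $D_{ii}\cap D_{ij}=\emptyset$ for $j\neq i$.
\item[---] For distinct $i,j,k$, the map $\tau_{ij}$ sends the set $D_{ij}\cap D_{ik}$ onto $D_{ji}\cap D_{jk}$, and $\tau_{jk}\circ\tau_{ij}=\tau_{ik}$ on this set.
\end{itemize}

We construct inductively demi-normal schemes $Y_{k}$, projective over $X$, with normalization $V_{1}\amalg\dots\amalg V_{k}$. The conductor will be the union of the $D_{ij}$ with $i\neq j$ and $i,j\leq k$. Two distinct points will have the same image exactly when they correspond under one of these $\tau_{ij}$, and every symmetric Cartier divisor will descend to $Y_{k}$.

Put $Y_{1}=V_{1}$, and suppose that $Y_{k-1}$ is given. By \ref{F1}, $B=\bigcup_{j<k}D_{kj}$ is seminormal and $S_{2}$. The maps $\tau_{kj}$ define a finite morphism from the normalization of $B$ to $Y_{k-1}$. By the third statement above it is constant on the fibers over $B$, so it descends to $B$. Put $Y_{k}=V_{k}\amalg_{B}Y_{k-1}$. This scheme has nodes at the generic points of $B$, and it is $S_{2}$ by the exact sequence
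\[
0\to\OO_{V_{k}}(-B)\to\OO_{Y_{k}}\to\OO_{Y_{k-1}}\to0 .
\]
A symmetric Cartier divisor induces two Cartier divisors on $B$, one from $V_{k}$ and one from $Y_{k-1}$. They agree on the normal locus of $B$. Both are trivial at the codimension one singular points of $B$, since these are generic points of strata. As $B$ is $S_{2}$, they are equal. So the divisor descends to $Y_{k}$, and $Y_{k}$ is projective over $X$ by (b).

Now apply Lemma \ref{lem--pinch} to $Y_{n}$ and $\coprod_{i}D_{ii}$. We get a demi-normal scheme $Y$, projective over $X$, with normalization $V$, conductor $D_{V}$ and involution $\tau$. Symmetric $\QQ$-Cartier divisors descend to it. The set $\bar U$ is a union of fibers of $V\to Y$, and these are exactly the fibers of $\bar U\to U$. By \eqref{eq--functions}, the image of $\bar U$ is an open subscheme isomorphic to $U$. It follows that $Y\to X$ coincides with $W\to X$ outside a subset of $X$ of codimension at least two. Since its conductor is $D_{V}$, it is a modification.
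\end{proof}

\section{Semi-log resolution with ample exceptional divisor}\label{sec4}

\begin{thm}[{\cite[Theorem 1.2]{bvp}}]\label{thm--bvp}
Let $T$ be a reduced equidimensional scheme, and let $B$ be a reduced divisor with no component in the singular locus of $T$. There is a composite $\pi\colon T'\to T$ of blow-ups, whose centers lie over the non-snc locus of $(T,B)$, such that $\Ex(\pi)$ is a divisor and $(T',\pi_{*}^{-1}B+\Ex(\pi))$ is snc.
\end{thm}

For the assertion on the centers, see \cite[Remarks 1.3 (4) and Subsection 3.1]{bvp}. Each blow-up is an isomorphism over the snc locus, and each center either has codimension at least two or is a boundary component inside the singular locus. Note that $T'$ is smooth if $T$ is normal.

\begin{lem}\label{lem--blowup}
Let $V$ be normal and projective over $X$, and let $D\subset V$ be a smooth Cartier divisor. Let $\sigma\colon V'\to V$ be the blow-up along a nowhere dense closed subscheme $Q$ of $D$, with exceptional Cartier divisor $E$. Then the birational transform $D'=\operatorname{Bl}_{Q}D$ is the Cartier divisor $\sigma^{*}D-E$.

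Suppose that $Q$ is an effective divisor on $D$, so that $D'=D$ and $V'$ is smooth near $D'$. Then the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $E|_{D'}=Q$, and $K_{V'}+D'=\sigma^{*}(K_{V}+D)$ near $D'$. For every prime component $P$ of $Q$, the set $E_{P}=\sigma^{-1}(P)$ is a prime divisor with $E_{P}|_{D'}=P$.
\item Let $B\not\subset D$ be a prime divisor with $B|_{D}=R+Q_{B}$, where $0\leq Q_{B}\leq Q$ and $R\geq0$ has no component in common with $Q$. Then $(\sigma_{*}^{-1}B)|_{D'}=R$.
\item If $H$ is a Cartier divisor such that $H-D$ and $H|_{D}-Q$ are ample, then $\sigma^{*}H-E$ is ample.
\end{enumerate}
\end{lem}

\begin{proof}
Analytically near a point of $D$, we may write $V=D\times\Aff^{1}_{x}$ and $Q=(x=h_{1}=\dots=h_{r}=0)$ with functions $h_{i}$ on $D$. The divisor $\sigma^{*}D-E$ does not meet the $x$-chart. The $h_{i}$-chart is the product of the $h_{i}$-chart of $\operatorname{Bl}_{Q}D$ with a line whose coordinate is $x/h_{i}$. This gives the first assertion.

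If $Q=(x=h=0)$, then near $D'$ the map $\sigma$ is given by $x=hx'$. Moreover $E\to Q$ is a $\mathbb{P}^{1}$-bundle. Hence (1) holds. In (2), the divisor $B$ has a local equation $\rho h_{B}+xu$, where $\rho$ and $h_{B}$ define $R$ and $Q_{B}$ on $D$. Its pullback is $h_{B}(\rho+(h/h_{B})x'u)$, and the second factor defines $\sigma_{*}^{-1}B$ near $D'$.

For (3), put $A=H-D$ and $L=\sigma^{*}H-E=\sigma^{*}A+D'$. For small $\delta>0$, the divisor $L-\delta\sigma^{*}A=(1-\delta)\sigma^{*}A+D'$ is ample on $D'$ and nonnegative on curves not contained in $D'$. So it is nef. Also $L+l\sigma^{*}A$ is ample for $l\gg0$. As $L$ is a convex combination of these two divisors, it is ample.
\end{proof}

\begin{prop}\label{prop--resol}
Let $(X,\Delta)$ be an slc pair which is semi-log smooth outside a closed set $Z$ of codimension at least two. Then there are a modification $\phi\colon W\to X$, which is an isomorphism over $X\setminus Z$, and an effective Cartier divisor $G$ on $W$ such that $\Supp G=\phi^{-1}(Z)$, the divisor $-G$ is ample, and $(W,\phi_{*}^{-1}\Delta+G)$ is semi-log smooth.
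\end{prop}

\begin{proof}
For a scheme $T$ over $X$, let $Z_{T}$ and $B_{T}$ be the reduced preimages of $Z$ and of $Z\cup\Supp\Delta$. After the first blow-up below, we will always have an effective Cartier divisor $G$, with support the preimage of $Z$, such that $-G$ is ample. Under a finite morphism we replace $G$ by its pullback. Under a blow-up $\sigma$ with center over $Z$ and exceptional divisor $E$, we replace it by $l\sigma^{*}G+E$ with $l\gg0$. The only exception is Step 3, where the choice is made explicitly.

\step{1}{Resolution along $S_{X}$.}
Write $N=N_{X}$ and $S=S_{X}$. By Remark \ref{rem--local}, $N\cap S\subset Z$. Blow up the ideal $I_{Z}\cdot(I_{N}+I_{S})$, and let $X_{1}$ be the relative normalization of the result in $X\setminus Z$. The birational transforms $N_{1}$ and $S_{1}$ are disjoint, and $X_{1}$ is normal outside them. In particular no component of the divisor $B_{X_{1}}$ lies in the singular locus.

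The restriction of $(X_{1},B_{X_{1}})$ to $X_{1}\setminus N_{1}$ is snc over $X\setminus Z$. Apply Theorem \ref{thm--bvp} to it, and extend each blow-up by taking the closure of its center. We obtain $X_{2}\to X_{1}$. Let $\Omega\subset X_{2}$ be the preimage of $X_{1}\setminus N_{1}$. Then $(\Omega,B_{\Omega})$ is snc. No component of its singular locus lies in $B_{\Omega}$, so this locus is the birational transform $S_{2}$ of $S$, which is closed in $X_{2}$. If $N=\emptyset$, we take $W=X_{2}$ and the proof is complete.

In general, let $V$ be the normalization of $X_{2}$. Write $D_{V}=D\amalg D^{S}$, where $D$ lies over $N$ and $D^{S}$ over $S$. In the remaining steps we replace $V$ by normalized blow-ups whose centers lie over $Z$ and are disjoint from $D^{S}$. Thus near $D^{S}$ the scheme $V$ does not change, and $G$ remains the pullback of a Cartier divisor on $\Omega$.

\step{2}{Making $\tau$ regular.}
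By Theorem \ref{thm--bvp}, we may assume that $V$ is smooth and $D_{V}+B_{V}$ is snc. Then $D$ is smooth, because it is smooth outside $Z_{V}$ and none of its strata lies in $Z_{V}$.

Let $D^{*}$ be the normalization of the graph of $\tau$ in $D\times_{X}D$. The involution is regular on $D^{*}$. Over $X\setminus Z$, the quotient $D^{*}/\tau$ is as in condition (P). By Theorem \ref{thm--bvp} there is a resolution $C\to D^{*}/\tau$, which is an isomorphism over $X\setminus Z$, such that the union of $B_{C}$ and the branch divisor of the induced normal double cover $D^{\dagger}\to C$ is snc. Two branch components can meet only over $Z$. Blowing up their intersection separates them, and the new divisors are not in the branch locus. So we may assume that the branch divisor is smooth. Then $D^{\dagger}$ is smooth and $B_{D^{\dagger}}$ is snc.

The morphism $\pi\colon D^{\dagger}\to D$ is projective and birational, and it is an isomorphism outside $Z_{D}$. If $A$ is a $\pi$-ample divisor, then $E_{0}=\pi^{*}\pi_{*}A-A$ is effective and exceptional by the negativity lemma. So $\pi$ is the blow-up of the ideal $\pi_{*}\OO_{D^{\dagger}}(-lE_{0})$ for a suitable $l$, and this ideal defines a subscheme of $D$ supported in $Z_{D}$. Blow up $V$ along this subscheme and normalize. By Lemma \ref{lem--blowup}, we may now assume that $D=D^{\dagger}$ is a smooth Cartier divisor on $V$. In particular $V$ is smooth near $D$.

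\step{3}{Making $G|_{D}$ invariant.}
For each component $B$ of $B_{V}$, write $B|_{D}=R_{B}+Q_{B}$, where $Q_{B}$ is supported in $Z_{D}$ and $R_{B}$ has no component in $Z_{D}$. Outside $Z_{D}$, the divisors $R_{B}$ are smooth and have no common components. Since $B_{D}$ is snc, no stratum of $R_{B}$ lies in $Z_{D}$. Hence each $R_{B}$ is smooth or zero.

Put $Q=m\,\tau^{*}(G|_{D})$; its support is $Z_{D}$. Take $m$ so large that $Q\geq Q_{B}$ for all $B$ and $-mG-D$ is ample. Let $\sigma\colon V'\to V$ be the blow-up along $Q$, and put $G'=m\sigma^{*}G+E$. Then
\[
G'|_{D'}=m\bigl(G|_{D}+\tau^{*}(G|_{D})\bigr)
\]
is $\tau$-invariant and anti-ample. By Lemma \ref{lem--blowup} (3) with $H=-mG$, the divisor $-G'$ is ample. By Lemma \ref{lem--blowup} (1) and (2), the components of $B_{V'}$ restrict on $D'$ to the divisors $R_{B}$ and to the prime components of $Z_{D}$. These are smooth, have no common components, and have snc sum. Therefore $D'+B_{V'}$ is snc near $D'$. Replace $V$ by the normalization of $V'$, and $G$ by the pullback of $G'$.

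\step{4}{Gluing.}
Now $D_{V}+B_{V}$ is snc near $D_{V}$ and over $X\setminus Z$. Theorem \ref{thm--bvp} makes it snc everywhere by blow-ups away from $D_{V}$, so $G|_{D}$ stays invariant. Patch $V\setminus D^{S}$ with a neighborhood of $S_{2}$ in $\Omega$, and apply Lemma \ref{lem--pinch} to $D$. We obtain a demi-normal scheme $W$, proper over $X$, with normalization $V$. The divisor $2G$ descends to $W$, and we take it as the new $G$. By \eqref{eq--functions}, $W\to X$ is an isomorphism over $X\setminus Z$. The pair $(W,B_{W})$ satisfies (S) along $S_{2}$ and (P) elsewhere.
\end{proof}

\section{Proof of main results}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm--general}]
Let $Z$ be the set of points where $(X,\Delta)$ is not semi-log smooth. Take $\phi\colon W\to X$ and $G$ as in Proposition \ref{prop--resol}, and write $K_{W}+\Xi=\phi^{*}(K_{X}+\Delta)$. Since $K_{W}$ is Cartier, $\Xi$ is $\RR$-Cartier. Put $T=\bar W$, so that $\Delta_{T}=D_{T}+\bar\Xi$. The exceptional prime divisors of $T\to\bar X$ are exactly the components $E_{i}$ of $\bar G$. Define
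\[
F=\sum_{i}\bigl(1+a(E_{i},X,\Delta)\bigr)E_{i}\geq 0.
\]
Then $\Delta_{T}+F$ is the sum of $D_{T}$, the birational transform of $\bar\Delta$, and $\sum_{i}E_{i}$.

\step{1}{The set $T^{\circ}=T\setminus\Supp F$ is the preimage of an open set $U\subset W$.}
By the snc condition, a prime divisor $P$ on $D_{T}^{\nu}$ lies in at most one component of $\Supp\bar\Xi\cup\Supp\bar G$, and the intersection there is transversal. Hence $P$ lies in $\Supp F$ if and only if its coefficient in $\bar G|_{D_{T}^{\nu}}$ is positive and its coefficient in $\bar\Xi|_{D_{T}^{\nu}}$ is less than one. Both divisors are pulled back from $W$, so they are $\tau$-invariant. Thus the preimage of $\Supp F$ in $D_{T}^{\nu}$ is $\tau$-stable. By Remark \ref{rem--local}, $\Supp F$ is a union of fibers of $T\to W$. Hence $T^{\circ}=\bar U$ for an open set $U\subset W$.

\step{2}{Contraction.}
Apply Lemma \ref{lem--contract} to $F$ and $H=-\bar G$. We get $\psi\colon T\dashrightarrow V$ such that $(V,\Delta_{V})$ is dlt and all its lc centers meet $\bar U$. The divisor $G_{V}=\psi_{*}\bar G$ is effective and $\QQ$-Cartier, and $-G_{V}$ is ample. The components of $G_{V}$ are the exceptional divisors of $V\to\bar X$. They have coefficient one in $\Delta_{V}$, because $F$ is contracted.

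Every curve contracted by $V\to\bar X$ is negative on $G_{V}$, so it lies in $\Supp G_{V}$. By Zariski's main theorem,
\begin{equation}\label{eq--open}
V\setminus\Supp G_{V}\longrightarrow\bar X\quad\text{is an open immersion.}
\end{equation}

\step{3}{The involution is regular on $D_{V}^{\nu}$.}
By \ref{F1}, $D_{V}^{\nu}$ is the disjoint union of the components of $D_{V}$. It is proper and birational over $D_{\bar X}^{\nu}$, and it contains $D_{\bar U}^{\nu}$ as an open set. We regard prime divisors on these three schemes as valuations.

Let $P$ be a prime divisor on $D_{V}^{\nu}$. If $P$ does not lie in $\Supp G_{V}$, then $P$ is a divisor on $D_{\bar X}^{\nu}$ by \eqref{eq--open}. If $P$ lies in $\Supp G_{V}$, then it is an irreducible component of the intersection of two components of $\lfloor\Delta_{V}\rfloor$. By \ref{F1} it is an lc center, so it meets $\bar U$. Therefore
\[
\{\text{prime divisors on }D_{V}^{\nu}\}=\{\text{prime divisors on }D_{\bar X}^{\nu}\}\cup\{\text{prime divisors on }D_{\bar U}^{\nu}\}.
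\]
Both sets on the right are $\tau$-stable, since $\tau$ is regular on $D_{\bar X}^{\nu}$ and on $D_{\bar U}^{\nu}$. So $\tau$ is an isomorphism in codimension one on $D_{V}^{\nu}$.

We have also seen that every component of $G_{V}|_{D_{V}^{\nu}}$ meets $D_{\bar U}^{\nu}$, where this divisor equals the pullback of $G$. Hence $G_{V}|_{D_{V}^{\nu}}$ is $\tau$-invariant. As it is anti-ample, \ref{F2} shows that $\tau$ is regular. Every stratum of $D_{V}$ meets $\bar U$, so none lies in $\Supp G_{V}$. Thus $G_{V}$ is symmetric.

\step{4}{Conclusion.}
By Lemma \ref{lem--glue}, $V$ is the normalization of a modification $f\colon Y\to X$ containing $U$. A multiple of $G_{V}$ descends to an effective Cartier divisor $G_{Y}$, and $-G_{Y}$ is ample. Write $K_{Y}+\Gamma=f^{*}(K_{X}+\Delta)$. Then $\bar\Gamma=\Delta_{V}-D_{V}$, so Step 2 gives (ii) and $\Supp G_{Y}=\Supp E$. In particular $(Y,\Gamma)$ is slc. Its lc centers meet $U$, where $\Gamma$ has the same support as $\phi_{*}^{-1}\Delta+G$. So $(Y,\Gamma)$ is weakly sdlt.

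The image of a component of $E$ is an lc center of $(X,\Delta)$ contained in $Z$. By Definition \ref{defn--weak} it does not meet $X\setminus\Sigma$. Thus $f(\Supp E)\subset\Sigma$. Over $X\setminus f(\Supp E)$ the morphism $f$ is finite, and it is an isomorphism there because $f_{*}\OO_{Y}=\OO_{X}$. So $(X,\Delta)$ is weakly sdlt on this open set. Hence $f(\Supp E)=\Sigma$, and (iii) follows.

Finally, the fibers of $f$ are connected. A fiber over a point of $\Sigma$ is therefore either a single point of $\Supp E$ or a union of curves, each of which lies in $\Supp G_{Y}$. This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm--main}]
Since $N_{X}=\emptyset$, we have $N_{Y}=\emptyset$ for every modification $Y\to X$. So weakly sdlt and sdlt mean the same on $Y$ and on open subsets of $X$, and Theorem \ref{thm--general} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm--qfac}]
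Choose a closed set $Z$ of codimension at least two outside which $(X,\Delta)$ is snc and no three components of $X$ meet. Let $T_{0}$ be the normalization of the modification given by Proposition \ref{prop--resol}, and let $G_{0}$ be the pullback of $G$. The divisor $D=D_{T_{0}}$ is smooth, as none of its strata lies over $Z$. The involution $\tau$ sends each component of $D$ into a different component of $T_{0}$.

\step{1}{A resolution with many symmetric divisors.}
Choose divisors $A_{1},\dots,A_{r}$ which span $N^{1}(T_{0}/X)$ and contain no component of $D$. Let $Q$ be a reduced $\tau$-invariant divisor on $D$ containing the supports of all $A_{k}|_{D}$. Let $\sigma\colon T_{1}\to T_{0}$ be the normalized blow-up along $Q$, with exceptional divisor $E$, and identify $D$ with its birational transform. By Lemma \ref{lem--blowup} (1), we have $\Delta_{T_{1}}=D+\sigma^{*}(\Delta_{T_{0}}-D)$ near $D$. The pullback of a component of $\Delta_{T_{0}}-D$ has the same restriction to $D$ as before, so $\Supp\Delta_{T_{1}}$ is snc near $D$. By Theorem \ref{thm--bvp}, blow-ups away from $D$ give a smooth model $T\to T_{1}$ on which $\Supp\Delta_{T}$ is snc.

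For $m\gg0$, the divisor $-m\sigma^{*}G_{0}-E$ is ample and symmetric on $T_{1}$. Since the later centers are disjoint from $D$, the model $T$ also has an ample symmetric divisor $H_{0}$. By Lemma \ref{lem--pinch} and \eqref{eq--functions}, $T$ is the normalization of a modification $W\to X$, and $(W,0)$ is snc by Remark \ref{rem--local}. Let $K_{W}+\Xi$ be the pullback of $K_{X}+\Delta$. Then $\Xi$ is $\RR$-Cartier. Hence $\bar\Xi=\Delta_{T}-D$ is symmetric, and $(W,\Xi)$ is snc by the same remark.

Let $T^{(i)}$ be a component of $T$. The space $N^{1}(T^{(i)}/X)$ is spanned by the pullbacks of the $A_{k}$ and the exceptional divisors over $T_{0}$. Let $A$ be one of these divisors, extended by zero to the other components of $T$. Then $A|_{D}=\sum a_{P}P$, where $P$ runs over the components of $Q$ in $T^{(i)}$. With the notation of Lemma \ref{lem--blowup} (1), and taking birational transforms on $T$, the divisor
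\[
A+\sum_{P}a_{P}E_{\tau(P)}
\]
is symmetric. It equals $A$ on $T^{(i)}$, because no $\tau(P)$ lies on $T^{(i)}$. So there are symmetric divisors $H_{1},\dots,H_{s}$ whose restrictions span $N^{1}(T^{(i)}/X)$ for every $i$.

\step{2}{Contraction to a $\QQ$-factorial model.}
Choose small real numbers $h_{k}$ such that $1,h_{1},\dots,h_{s}$ are linearly independent over $\QQ$ and $H=H_{0}+\sum h_{k}H_{k}$ is ample. Let $F\geq 0$ be the negative part of $\Delta_{T}$. Since $\bar\Xi$ is symmetric, $T\setminus\Supp F=\bar U$ for an open set $U\subset W$. Apply Lemma \ref{lem--contract} to $F$ and $H$, and let $\psi\colon T\dashrightarrow V$ be the result.

The divisor $\psi_{*}H$ is $\RR$-Cartier. By the linear independence, every $\psi_{*}H_{k}$ is $\QQ$-Cartier. If $M\equiv0$ is a $\QQ$-divisor on $T$, then $\psi_{*}M=\psi_{*}(H+M)-\psi_{*}H$ is $\RR$-Cartier by Lemma \ref{lem--contract} (2), hence $\QQ$-Cartier. On $T^{(i)}$, every divisor is the sum of a rational combination of the $H_{k}$ and a numerically trivial $\QQ$-divisor. Therefore $V$ is $\QQ$-factorial.

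\step{3}{Gluing.}
The pair $(T,\Delta_{T}+F+\Supp F)$ is lc. So for every prime divisor $P$ over $T$ with center in $\Supp F$,
\begin{equation}\label{eq--positive}
a(P,T,\Delta_{T})\geq-1+\operatorname{ord}_{P}(F+\Supp F)>0 .
\end{equation}
The same argument applies to $(D,\bar\Xi|_{D})$ and $F|_{D}$.

The strata of $D_{V}$ meet $\bar U$, so its components are disjoint and $D_{V}$ is normal. By adjunction, $(D,\bar\Xi|_{D})$ is crepant birational to $D_{V}$ with its different, which is effective. So every prime divisor on $D_{V}$ has discrepancy at most zero with respect to $(D,\bar\Xi|_{D})$. Its center on $D$ is therefore not contained in $\Supp F$. This shows that $D_{V}\setminus\bar U$ has codimension at least two in $D_{V}$.

Hence $\tau$ is an isomorphism in codimension one on $D_{V}$, and it preserves $(\psi_{*}L)|_{D_{V}}$ for every symmetric divisor $L$ on $T$. Replacing the $h_{k}$ by nearby rational numbers, we get a symmetric $\QQ$-divisor $L$ with $\psi_{*}L$ ample. By \ref{F2}, $\tau$ is regular on $D_{V}$. By Lemma \ref{lem--glue}, $V$ is the normalization of a modification $f\colon Y\to X$ containing $U$.

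\step{4}{Properties of $Y$.}
Write $K_{Y}+\Gamma=f^{*}(K_{X}+\Delta)$. Then $\bar\Gamma=\psi_{*}\bar\Xi$ is effective. The lc centers of $(Y,\Gamma)$ meet $U$, where the pair is snc, so (i) holds. The components of an sdlt pair are normal \cite[Proposition 5.20]{kollar-mmp}, so Step 2 gives (iii).

Write $\bar\Xi=\sum_{c\neq0}c\,\Xi_{c}$, where $\Xi_{c}$ is the sum of the components with coefficient $c$. Each $\Xi_{c}$ is symmetric, so each $\psi_{*}\Xi_{c}$ descends to a $\QQ$-Cartier divisor on $Y$. Thus $\Gamma$ is $\RR$-Cartier, and $K_{Y}$ is $\QQ$-Cartier.

Let $P$ be an exceptional prime divisor over $V$. If its center does not meet $\bar U$, then $a(P,Y,0)\geq a(P,Y,\Gamma)>0$ by \eqref{eq--positive}. Otherwise $V$ and $D_{V}$ are smooth at the generic point of the center. Let $d\geq2$ be its codimension. Then $a(P,Y,0)\geq d-2$ if the center lies in $D_{V}$, and $a(P,Y,0)\geq d-1$ if it does not. So $(Y,0)$ is semi-terminal, and (ii) holds.
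\end{proof}

\section{Examples}\label{sec6}

The first two examples show that condition (ii) of Theorem \ref{thm--main} is in general incompatible with each of the conditions (ii) and (iii) of Theorem \ref{thm--qfac}. In both examples the normalization is plt, so the pair is already sdlt. A crepant modification whose exceptional coefficients are one therefore has no exceptional divisor.

\begin{exam}[$K_{Y}$ need not be $\QQ$-Cartier]
Let $X_{1}=\Aff^{2}_{u,v}/\{\pm1\}$, and let $D_{1}$ be the image of $(u=0)$, with coordinate $t=v^{2}$. Let $X_{2}=\Aff^{2}_{x,t}$ and $D_{2}=(x=0)$. Glue $D_{1}$ to $D_{2}$ by the coordinate $t$ to obtain $X$, and let $\Delta$ be the divisor $\frac12(t=0)$ on $X_{2}$. The forms
\[
\Bigl(\frac{du\wedge dv}{u}\Bigr)^{\otimes2}\qquad\text{and}\qquad\frac{1}{4t}\Bigl(\frac{dx\wedge dt}{x}\Bigr)^{\otimes2}
\]
have the same residue $(dt)^{\otimes 2}/4t$. So they glue to a generator of $\OO_{X}(2(K_{X}+\Delta))$, and $(X,\Delta)$ is slc with plt normalization. The support of $\Delta$ meets $X_{1}$ in a single point. Hence $\Delta$ is not $\QQ$-Cartier, and neither is $K_{X}$. A modification of the surface $X$ without exceptional divisors is an isomorphism.
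\end{exam}

\begin{exam}[The components need not be $\QQ$-factorial]
Let $D=(xy=zw)\subset\Aff^{4}$ and $X=(t(xy-zw)=0)\subset\Aff^{5}$, with $\Delta=0$. The normalization consists of the plt pairs $(\Aff^{4},D)$ and $(D\times\Aff^{1},D\times\{0\})$. Let $Y\to X$ be a modification without exceptional divisors, and write $\bar Y=Y_{1}\amalg Y_{2}$ accordingly. Then $Y_{1}=\Aff^{4}$, so $\tau$ identifies the normalized conductor of $Y_{2}$ with $D$ over $X$. Moreover $Y_{2}\to D\times\Aff^{1}$ is an isomorphism over the smooth locus. If the birational transform of $(x=z=0)$ on $Y_{2}$ were $\QQ$-Cartier, its pullback to $D$ would be the plane $(x=z=0)$. This plane is not $\QQ$-Cartier on $D$. So $Y_{2}$ is not $\QQ$-factorial.
\end{exam}

The last example shows that Theorem \ref{thm--general} fails if only normal crossing points, even in the analytic sense, are allowed at the generic points of lc centers. It is the familiar obstruction to removing a pinch point \cite{kollar-semi}, with a boundary added.

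\begin{exam}[Pinch points are needed]
Let $X=(x_{1}^{2}=x_{2}^{2}y)\subset\Aff^{3}$ and $\Delta=\frac12\operatorname{div}(y)$. The normalization is $\Aff^{2}_{x_{2},w}$ with $y=w^{2}$. Its conductor is $(x_{2}=0)$ and $\bar\Delta=(w=0)$, so $(X,\Delta)$ is slc. Let $(Y,\Gamma)\to(X,\Delta)$ be any crepant modification with $\Gamma\geq0$. Then $D_{\bar Y}^{\nu}=\Aff^{1}_{w}$, the involution is $w\mapsto-w$, and the origin has coefficient one in the different. By adjunction for surfaces, the image of the origin in $Y$ is an lc center. It is not a normal crossing point of $Y$, because $\tau$ fixes the origin.
\end{exam}

\end{document}
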